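\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title[Finiteness of integral Vinberg representations]{Finiteness of integral Vinberg representations in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20F55, 52C25}
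\keywords{Integral representations, Coxeter polytopes, convex projective structures, thin groups, Cauchy rigidity}

\begin{document}

\begin{abstract}
We prove that every compact or quasi-perfect Coxeter orbifold of dimension $d\ge3$ carries only finitely many convex projective structures with holonomy in $\SL^\pm(d+1,\Z)$, and that an algorithm lists them. Finiteness was known for truncation polytopes, and it is false for $d=2$. The proof rests on a Cauchy-type comparison theorem for real Cartan matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
Let $Q$ be a labeled polytope of dimension $d$ and let $W_Q$ be its Coxeter group. The reflections in the facets of a projective Coxeter polytope $P$ realizing $Q$ define a discrete and faithful representation
\[
\rho_P:W_Q\longrightarrow\SL^\pm(d+1,\R),
\]
called a \emph{Vinberg representation} \cite{Vin71}. It is \emph{integral} if it preserves a lattice. Integral Vinberg representations gave the first non-homogeneous divisible convex sets \cite{KV67}, and they are a basic source of thin groups \cite{ADLM25}. The question studied here is whether a fixed $Q$ can have infinitely many of them.

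In dimension two it can. Kim and Ko \cite{KK26} found infinitely many for every $n$-gon with $n\ge9$ and labels in $\{2,3,4,6,\infty\}$, and for one hexagon and one octagon. They also proved finiteness for pentagons with fixed boundary parameters. In higher dimensions, the integral representations of hyperbolic simplex groups are classified in \cite{CC15}. Ko \cite{Ko26} proved finiteness for irreducible, large, $2$-perfect truncation polytopes with $d\ge3$. These polytopes arise from a simplex by repeatedly cutting off vertices, so they include neither the cube nor the dodecahedron. On the other side, Lee \cite{Lee26} constructed infinitely many thin copies of one closed hyperbolic $3$-manifold group in $\SL(4,\Z)$. His examples come from bending in $\mathrm{SO}(3,3)$, and not from Coxeter polytopes of dimension three.

We prove finiteness for polytopes of arbitrary combinatorial type. Call $P$ \emph{admissible} if its Cartan matrix is of negative type, each of its edges has finite stabilizer, and each of its vertices is simple or parabolic. The terms are recalled in Section~\ref{sec:prelim}. The following polytopes of negative type are admissible.
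\begin{enumerate}[label=(\alph*)]
\item Perfect polytopes. These are the compact fundamental domains of reflection groups in their properly convex Vinberg domains.
\item Quasi-perfect polytopes, whose vertices are elliptic or parabolic. Among $2$-perfect polytopes, these are the ones of finite volume \cite{Mar17}.
\item Simple $2$-perfect polytopes. These include the polytopes of \cite{Ko26}.
\end{enumerate}

\begin{theorem}\label{main1}
Let $Q$ be a labeled polytope of dimension $d\ge3$. Up to conjugation in $\SL^\pm(d+1,\Z)$, only finitely many representations $W_Q\to\SL^\pm(d+1,\Z)$ come from admissible Coxeter polytopes realizing $Q$. There is an algorithm which, given $Q$, lists their Cartan matrices.
\end{theorem}

The labels of an integral representation lie in $\{2,3,4,6,\infty\}$, and there are finitely many face lattices with a given number of facets. The following uniform statement is therefore immediate.

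\begin{corollary}
For all $d\ge3$ and $N\ge1$, the group $\SL^\pm(d+1,\Z)$ has only finitely many conjugacy classes of subgroups generated by the reflections in the facets of an admissible Coxeter polytope with at most $N$ facets.
\end{corollary}

The real deformation spaces in Theorem~\ref{main1} can have arbitrarily large dimension; see for instance \cite{CL15}. Our second theorem says that nevertheless no deformation moves all Cartan entries in the same direction. It involves no arithmetic.

\begin{theorem}\label{main2}
Let $P$ and $P'$ be admissible Coxeter polytopes realizing the same labeled polytope of dimension $d\ge3$, with Cartan matrices $A=(a_{st})$ and $A'=(a'_{st})$. Suppose that $a'_{st}\le a_{st}$ for all $s,t$, with equality whenever the facets $s$ and $t$ meet. Then $A'=A$.
\end{theorem}

For pentagons, this comparison statement is the key step of \cite[\S4.1]{KK26}. The passage from it to finiteness, by Dickson's lemma \cite{Dic13}, is also taken from there. For larger polygons the statement is false. We show that it fails in a controlled way: if two Coxeter polygons are comparable but different, then they differ along at least \emph{six} sides. We then follow Cauchy's proof of the rigidity of convex polyhedra \cite{Cau13}. The edges along which two comparable $3$-polytopes differ define a planar graph in which every vertex has degree zero or at least six. By Euler's formula, such a graph has no edges. Higher dimensions are reached through the three-dimensional faces.

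\subsection*{Remarks on integral points}
The number six is sharp. The infinite family of hexagons in \cite{KK26} contains two distinct comparable matrices, by Dickson's lemma. Six is also the least number for which the planarity argument works. Thus the smallest polygons with infinitely many integral points just fail to fit together into a polyhedron.

Kim and Ko ask whether integral points can be generated from finitely many by natural transformations. For admissible polytopes of dimension at least three, Theorem~\ref{main1} shows that no transformations are needed.

The hypothesis on edges cannot be replaced by fixing parameters on the ridges labeled $\infty$, as one does for polygons. A counterexample is given in Section~\ref{sec:example}. Two natural cases remain open. We do not treat $2$-perfect polytopes having a vertex that is neither simple nor parabolic. We also do not know whether Theorem~\ref{main1} has an analogue for all convex projective structures on a closed hyperbolic manifold of dimension at least three.

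\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls Vinberg's theory and describes the structure induced on faces and at cusps. In Section~\ref{sec:proof1} we deduce Theorem~\ref{main1} from Theorem~\ref{main2}. Section~\ref{sec:polygons} contains the six-side statement for polygons. Theorem~\ref{main2} is proved in Section~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vinberg representations and Cartan matrices}
A \emph{labeled polytope} $Q$ is a combinatorial convex $d$-polytope, with set of facets $S$, together with a label $m_{st}\in\{2,3,\dots,\infty\}$ for each pair of adjacent facets. For nonadjacent facets put $m_{st}=\infty$. The numbers $m_{st}$ define the Coxeter group $W_Q$. For a face $G$, let $S_G$ be the set of facets containing $G$.

Let $V=\R^{d+1}$. A \emph{Coxeter polytope $P$ realizing $Q$} is a family $(\alpha_s,b_s)_{s\in S}$ in $V^*\times V$ with the following properties.
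\begin{itemize}
\item The set $\{x:\alpha_s(x)\le0\text{ for all }s\}$ is the cone over a convex polytope with the face lattice of $Q$, and its facet $s$ lies in $\ker\alpha_s$.
\item The \emph{Cartan matrix} $A=(a_{st})=(\alpha_s(b_t))$ has $a_{ss}=2$. For $s\ne t$ we have $a_{st}\le0$, and $a_{st}=0$ if and only if $a_{ts}=0$.
\item The product $a_{st}a_{ts}$ equals $4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and is at least $4$ otherwise.
\end{itemize}
The representation $\rho_P$ sends $s$ to the reflection $\sigma_s(x)=x-\alpha_s(x)b_s$. It is unchanged when $(\alpha_s,b_s)$ is replaced by $(\lambda\alpha_s,\lambda^{-1}b_s)$ with $\lambda>0$. We write $A_T$ for the principal submatrix indexed by $T\subset S$.

\begin{fact}[\cite{Vin71}]
An indecomposable Cartan matrix $A$ is of exactly one of three types.
\begin{itemize}
\item \emph{Positive type}: all principal minors are positive, and $A^{-1}$ has nonnegative entries.
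\item \emph{Zero type}: $\det A=0$, and all proper principal minors are positive.
\item \emph{Negative type}: for some vector $\lambda$ with positive entries, all entries of $\lambda^{\mathsf t}A$ are negative.
\end{itemize}
A general Cartan matrix is said to be of a given type if all its indecomposable components are. The subgroup generated by $T\subset S$ is finite if and only if $A_T$ is of positive type.
\end{fact}

A vertex $v$ is \emph{simple} if $|S_v|=d$. It is \emph{parabolic} if $A_{S_v}$ is of zero type and has rank $d-1$. The polytope is \emph{$2$-perfect} if $A_{S_e}$ is of positive type for every edge $e$. Thus $P$ is \emph{admissible} if it is $2$-perfect, $A$ is of negative type, and every vertex is simple or parabolic.

If $P$ is admissible and $\dim G\ge1$, then $A_{S_G}$ is of positive type. The forms $\alpha_s$ with $s\in S_G$ are then independent, so $|S_G|=d-\dim G$.

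\subsection{Faces and cusps}
The faces of a Coxeter polytope need not be Coxeter polytopes, so we use a weaker notion.

\begin{definition}
An \emph{acute polytope} is a family $(\alpha_s,b_s)$ such that the $\alpha_s$ define the facets of a convex polytope as above, $\alpha_s(b_s)>0$, $\alpha_s(b_t)\le0$ for $s\ne t$, and all the $b_s$ lie in one open half-space.

A vertex of a three-dimensional acute polytope is a \emph{cusp} if it lies in exactly four facets, say $1,2,3,4$ in cyclic order, and the matrix $(\alpha_i(b_j))_{1\le i,j\le 4}$ is the direct sum of two singular blocks, indexed by $\{1,3\}$ and $\{2,4\}$.
\end{definition}

An admissible polytope is acute, because $\sum\lambda_s\alpha_s$ is negative on every $b_t$.

Let $G$ be a face of dimension at least two of an admissible polytope $P$. Each facet of $G$ lies in exactly one facet of $P$ outside $S_G$. Let $N(G)\subset S$ be the set of facets obtained in this way; it indexes the facets of $G$. Put $V_G=\bigcap_{s\in S_G}\ker\alpha_s$. Let $\pi_G:V\to V_G$ be the projection along the span of the $b_s$ with $s\in S_G$. Explicitly,
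\begin{equation}\label{projection}
\pi_Gb_t=b_t+\sum_{s\in S_G}c_{st}b_s,\qquad (c_{st})_{s\in S_G}=-A_{S_G}^{-1}(a_{st})_{s\in S_G}.
\end{equation}

\begin{lemma}\label{faces}
The family $(\alpha_t|_{V_G},\pi_Gb_t)_{t\in N(G)}$ makes $G$ an acute polytope. If $\dim G=3$, every vertex of $G$ is trivalent or is a cusp.
\end{lemma}

\begin{proof}
For $t\in N(G)$ the coefficients $c_{st}$ are nonnegative. Hence the vectors $\pi_Gb_t$ lie in an open half-space, and $\alpha_r(\pi_Gb_t)\le0$ for distinct $r,t\in N(G)$. The new matrix is a Schur complement, so
\[
\alpha_t(\pi_Gb_t)=\det A_{S_G\cup\{t\}}/\det A_{S_G}>0.
\]

Let $\dim G=3$, and let $v$ be a vertex of $G$ which is not trivalent. It is not simple in $P$, so it is parabolic. Let $T_1,\dots,T_k$ index the components of $A_{S_v}$. No $T_i$ is contained in $S_f$ for a face $f$ of positive dimension. Since $|S_v|=d-1+k$ and $|S_G|=d-3$, we have
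\[
\sum_i\bigl(|T_i\setminus S_G|-1\bigr)=2,
\]
and all the terms are nonnegative. If $T_i$ meets $N(G)$, then $|T_i\setminus S_G|\ge2$. As $v$ lies in at least four facets of $G$, it lies in exactly four, and they form two pairs $T_i\setminus S_G$. The Schur complement is block diagonal with respect to these pairs, and each block is singular because $A_{T_i}$ is. The two members of a pair do not share an edge $e$ of $G$, since otherwise $T_i\subset S_e$. So they are opposite at $v$.
\end{proof}

\begin{lemma}\label{convex}
In an acute polygon, any three of the vectors $b_i$ are independent. The determinant $\det(b_i,b_j,b_k)$ has the same sign for all cyclically ordered triples.
\end{lemma}

\begin{proof}
A nontrivial relation among three of the $b_i$ has coefficients of both signs, because they lie in an open half-space. So it expresses one $b_i$ as a nonnegative combination of the other two. Applying $\alpha_i$ gives a contradiction.

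For the second claim we may assume that there are at least four sides. Write $a_{ij}=\alpha_i(b_j)$. Any triple contains two nonconsecutive sides $i,j$. By convexity there is a relation $x_i\alpha_i+x_j\alpha_j=x_p\alpha_p+x_q\alpha_q$ with positive coefficients and $p,q\notin\{i,j\}$. Evaluating it at $b_i$ and at $b_j$ gives $x_j|a_{ji}|\ge x_ia_{ii}$ and $x_i|a_{ij}|\ge x_ja_{jj}$. Hence $a_{ij}a_{ji}\ge a_{ii}a_{jj}$. Therefore the principal minor on $\{i,j,k\}$, which equals
\[
a_{kk}(a_{ii}a_{jj}-a_{ij}a_{ji})-a_{ii}a_{jk}a_{kj}-a_{jj}a_{ik}a_{ki}+a_{ij}a_{jk}a_{ki}+a_{ji}a_{kj}a_{ik},
\]
is nonpositive. This minor is also $\det(\alpha_i,\alpha_j,\alpha_k)\det(b_i,b_j,b_k)$. Both factors are nonzero, and the first has constant sign on cyclically ordered triples.
\end{proof}

In particular, let $F$ be a $2$-face of an admissible polytope and put $T_F=S_F\cup N(F)$. Then the $b_t$ with $t\in T_F$ span $V$, and the $\alpha_t$ with $t\in T_F$ span $V^*$. So $A$ has rank $d+1$.

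Now consider a cusp $v$ with facets $1,2,3,4$. The two blocks have positive left null vectors $(x_1,x_3)$, $(x_2,x_4)$ and positive right null vectors $(y_1,y_3)$, $(y_2,y_4)$. Fix such vectors and set
\[
\xi_1=x_1\alpha_1+x_3\alpha_3,\quad \xi_2=x_2\alpha_2+x_4\alpha_4,\quad u_1=y_1b_1+y_3b_3,\quad u_2=y_2b_2+y_4b_4.
\]

\begin{lemma}\label{cusp}
There are $\kappa,\mu>0$ with $\xi_1=\kappa\xi_2$ and $u_1=\mu u_2$. If the facet $t$ does not contain $v$, then $\xi_i(b_t)<0$ and $\alpha_t(u_i)<0$ for $i=1,2$.
\end{lemma}

\begin{proof}
By convexity, $c_1\alpha_1+c_3\alpha_3=c_2\alpha_2+c_4\alpha_4$ for some $c_i>0$. Evaluating at $b_1,\dots,b_4$ shows that $(c_1,c_3)$ and $(c_2,c_4)$ are left null vectors of the blocks. This gives $\kappa$.

The vectors $u_1,u_2$ are killed by $\alpha_1,\dots,\alpha_4$, so they lie on the line spanned by $v$. They also lie in one open half-space, which gives $\mu$. We have $\alpha_t(u_i)\le0$, and $\alpha_t$ does not vanish on this line, so $\alpha_t(u_i)<0$.

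Finally, $\xi_i(b_t)\le0$. If equality held, then $\alpha_1,\dots,\alpha_4$ would all kill $b_t$. So $b_t$ would be a positive multiple of $u_1$, contradicting $\alpha_t(b_t)>0$.
\end{proof}

We call $\kappa$ and $\mu$ the \emph{shape parameters} of the cusp. Rotating the numbering of the four facets by one step replaces them by $1/\kappa$ and $1/\mu$.

\subsection{Arithmeticity}
The following observation is the one used in \cite[\S2.1]{KK26}.

\begin{lemma}\label{lattice}
If $\rho_P$ preserves a lattice $L$, then the pairs $(\alpha_s,b_s)$ can be rescaled so that $\alpha_s\in L^*$ and $b_s\in L$. The Cartan matrix is then integral.
\end{lemma}

\begin{proof}
The fixed hyperplane of $\sigma_s$ is rational, so we may take $\alpha_s$ primitive in $L^*$. Choose $x\in L$ with $\alpha_s(x)=1$. Then $b_s=x-\sigma_s(x)\in L$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof1}

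In this section we assume Theorem~\ref{main2}. Call an entry $a_{st}$ \emph{local} if the facets $s$ and $t$ meet.

Suppose that two distinct facets $s,t$ of an admissible polytope share a vertex $v$. If $v$ is simple, they share a face of dimension $d-2\ge1$, so $a_{st}a_{ts}<4$. If $v$ is parabolic, then $a_{st}a_{ts}\le4$. Hence the off-diagonal local entries of an integral Cartan matrix lie in $\{0,-1,\dots,-4\}$. There are finitely many choices for them. We may also assume that all labels lie in $\{2,3,4,6,\infty\}$, since otherwise there is no integral Cartan matrix.

Prescribe integer values for a set of entries which includes all the local ones, and call the other entries \emph{free}. Let $X$ be the set of real Cartan matrices of admissible realizations of $Q$ with the prescribed values. It is defined by an explicit first-order formula over $\R$ with rational coefficients. So Tarski's algorithm \cite{Tar51} decides whether $X$ is empty.

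We show that the integral points of $X$ form a finite set which can be listed, by induction on the number of free entries. This is clear if $X$ is empty or no entry is free. Otherwise, Tarski's algorithm finds an integer $M$ such that $X$ contains a matrix $A$ with all entries at least $-M$. By Theorem~\ref{main2}, no $A'\in X$ has all its free entries less than $-M$. So every integral point of $X$ has a free entry in $\{0,-1,\dots,-M\}$. There are finitely many choices for this entry and its value, and the induction hypothesis applies to each.

Thus there are finitely many integral Cartan matrices of admissible realizations of $Q$, and they can be listed. Each has rank $d+1$, so it determines $(V,(\alpha_s),(b_s))$ up to isomorphism. By Lemma~\ref{lattice}, a representation into $\SL^\pm(d+1,\Z)$ is given, up to conjugation in that group, by one of these matrices and a lattice $L$ with
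\[
\sum_s\Z b_s\subset L\subset\{x\in V:\alpha_s(x)\in\Z\text{ for all }s\}.
\]
The two outer groups are lattices, so there are finitely many such $L$. \qed

\section{Analysis for polygons}\label{sec:polygons}

\subsection{Comparable polygons}
To handle cusps, we allow a polygon to have some \emph{virtual} sides, of length zero. For simple polytopes they are not needed, and on a first reading one may take $I_0=\varnothing$ below.

Let $I=\Z/n\Z$, and let $I_0\subset I$ contain no two consecutive indices. Consider two families $(\alpha_i,b_i)_{i\in I}$ and $(\alpha'_i,b'_i)_{i\in I}$ in dimension three. Put $a_{ij}=\alpha_i(b_j)$, $a'_{ij}=\alpha'_i(b'_j)$ and $E_{ij}=a_{ij}-a'_{ij}$. We assume the following.
\begin{enumerate}[label=(C\arabic*)]
\item In each family, the indices outside $I_0$ form an acute polygon, with sides in the given cyclic order.
\item All $E_{ij}$ are nonnegative. They vanish if $i=j$, if $i$ and $j$ are consecutive, or if $\{i,j\}=\{v-1,v+1\}$ with $v\in I_0$.
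\item For each $v\in I_0$ there are positive numbers $x_\pm$, $y_\pm$, $\kappa\le\kappa'$ and $\mu\le\mu'$ such that
\begin{align*}
x_-\alpha_{v-1}+x_+\alpha_{v+1}&=\kappa\alpha_v,& y_-b_{v-1}+y_+b_{v+1}&=\mu b_v,\\
x_-\alpha'_{v-1}+x_+\alpha'_{v+1}&=\kappa'\alpha'_v,& y_-b'_{v-1}+y_+b'_{v+1}&=\mu' b'_v.
\end{align*}
Moreover, $a_{vj}<0$ and $a_{jv}<0$ for all $j\notin\{v-1,v,v+1\}$.
\end{enumerate}
A pair $\{i,j\}$ is \emph{null} if $E_{ij}=E_{ji}=0$. An index $i\notin I_0$ is \emph{marked} if $\{i-1,i+1\}$ is not null. An index $v\in I_0$ is \emph{marked} if $(\kappa,\mu)\ne(\kappa',\mu')$.

\begin{proposition}\label{six}
If at most five indices are marked, then no index is marked and $E=0$.
\end{proposition}

We regard a subset $J\subset I$ as a polygon with vertex set $J$, and speak of its \emph{sides} and \emph{diagonals}; these are pairs of indices. Call $J$ \emph{degenerate} if it contains $v-1,v,v+1$ for some $v\in I_0$.

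By (C1) and Lemma~\ref{convex}, the $b'_i$ with $i\notin I_0$ are the vertices of a convex polygon, in cyclic order. By (C3), each $b'_v$ with $v\in I_0$ is an interior point of the edge from $b'_{v-1}$ to $b'_{v+1}$. The same holds for the $\alpha_i$. So if $J$ is nondegenerate, both $(\alpha_i)_{i\in J}$ and $(b'_i)_{i\in J}$ are in strictly convex position.

The basic identity is
\begin{equation}\label{stress}
\sum_{i,j}p_iE_{ij}q_j=0\qquad\text{whenever}\quad\sum_ip_i\alpha_i=0\quad\text{and}\quad\sum_jq_jb'_j=0.
\end{equation}
Indeed, the first relation kills the contribution of $(a_{ij})$, and the second kills that of $(a'_{ij})$.

\subsection{Quadrilaterals and pentagons}
Part (2) of the next lemma is the computation of \cite[\S4.1]{KK26}. We include it because our hypotheses are weaker.

\begin{lemma}\label{small}
Let $J\subset I$ be nondegenerate.
\begin{enumerate}
\item If $|J|=4$, then its four sides are null if and only if its two diagonals are null.
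\item If $|J|=5$ and its sides are null, then its diagonals are null.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Four vectors in strictly convex position satisfy a relation with nonzero coefficients of alternating sign. So we may choose $p,q$ in \eqref{stress}, supported on $J$, with $p_iq_j>0$ on diagonals and $p_iq_j<0$ on sides. The claim follows from $E\ge0$ and $E_{ii}=0$.

(2) Number the elements of $J$ as $1,\dots,5$. Let $X$ be a $5\times2$ matrix whose columns form a basis of the relations among the $\alpha_i$. Its minor on rows $i<j$ is a fixed nonzero multiple of $(-1)^{i+j}$ times the complementary minor of the $\alpha$'s. Hence, after changing the signs of rows $2$ and $4$, all its ordered minors have the same sign. For a suitable basis, the rows of $X$ are therefore positive multiples of
\[
X_1=(1,0),\quad X_2=(-1,-t),\quad X_3=(1,1),\quad X_4=(-1,-T),\quad X_5=(0,1),
\]
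where $0<t<1<T$. In the same way, the relations among the $b'_j$ give vectors $Y_1,\dots,Y_5$ of this form, with parameters $0<r<1<R$ in place of $t,T$. Put
\[
\beta=t+\frac{1-t}{R},\qquad \gamma=r+\frac{1-r}{T},\qquad \omega(x,y)=x_1y_1+x_2y_2-\beta x_1y_2-\gamma x_2y_1.
\]
Then $t<\beta<1$ and $r<\gamma<1$. On the diagonals, $\omega$ takes the following values.
\[
\begin{array}{c|ccccc}
(i,j)&(1,3)&(1,4)&(2,4)&(2,5)&(3,5)\\\hline
\omega(X_i,Y_j)&1-\beta&t(R-1)&t(1-\gamma)&\beta-t&1-\beta\\
\omega(X_j,Y_i)&1-\gamma&r(T-1)&r(1-\beta)&\gamma-r&1-\gamma
\end{array}
\]
All are positive. By \eqref{stress}, a sum of the terms $E_{ij}\,\omega(X_i,Y_j)$ with positive weights is zero. Only the diagonals contribute to this sum, so they are null.
\end{proof}

\begin{lemma}\label{virtual}
Let $v\in I_0$ and $j\notin\{v-1,v,v+1\}$. Then $\{v-1,j\}$ and $\{v+1,j\}$ are both null if and only if $v$ is unmarked and $\{v,j\}$ is null.
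\end{lemma}

\begin{proof}
By (C3),
\begin{align*}
x_-E_{v-1,j}+x_+E_{v+1,j}&=\kappa'E_{vj}+(\kappa'-\kappa)|a_{vj}|,\\
y_-E_{j,v-1}+y_+E_{j,v+1}&=\mu'E_{jv}+(\mu'-\mu)|a_{jv}|.
\end{align*}
All terms are nonnegative, and $a_{vj},a_{jv}\ne0$.
\end{proof}

Call a pair \emph{fixed} if it is null and is not of the form $\{v-1,v+1\}$ with $v\in I_0$ marked. The next lemma shows in particular that the fixed pairs form a Ptolemy diagram in the sense of \cite{HJR11}.

\begin{lemma}\label{rules}
Let $J\subset I$ be any subset.
\begin{enumerate}
\item Suppose that $|J|=4$, and that its four sides are null or its two diagonals are fixed. Then all six pairs in $J$ are fixed.
\item If $|J|=5$ and its sides are null, then some diagonal of $J$ is fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All six pairs are null. This follows from Lemma~\ref{small} if $J$ is nondegenerate. If $J=\{v-1,v,v+1,j\}$ with $v\in I_0$, it follows from Lemma~\ref{virtual} and (C2). Now suppose that $J$ contains $u-1$ and $u+1$ for some $u\in I_0$. It also contains some $j\notin\{u-1,u,u+1\}$, so $u$ is unmarked by Lemma~\ref{virtual}. Hence all six pairs are fixed.

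(2) If $J$ is nondegenerate, all its pairs are null by Lemma~\ref{small}, and hence fixed by (1). If $J$ contains $v-1,v,v+1$ with $v\in I_0$, then the sides of $J\setminus\{v\}$ are null by (C2). By (1), the diagonal $\{v-1,v+1\}$ of $J$ is fixed.
\end{proof}

\subsection{Proof of Proposition \ref{six}}
Let $J\subset I$ have at least three elements and fixed sides. Call $j\in J$ \emph{good in $J$} if its two neighbors in $J$ form a fixed pair, and \emph{bad} otherwise. We claim that if at most five elements are bad, then every pair in $J$ is fixed.

We argue by induction on $|J|$. The claim is trivial for $|J|=3$, and it is Lemma~\ref{rules}(1) for $|J|=4$. Let $|J|\ge5$. Some $j\in J$ is good: for $|J|\ge6$ this holds by assumption, and for $|J|=5$ it holds by Lemma~\ref{rules}(2). So $J'=J\setminus\{j\}$ has fixed sides.

Let $j^-,j,j^+,j^{++}$ be consecutive in $J$. If $j^+$ is good in $J$, then both diagonals of this quadrilateral are fixed. By Lemma~\ref{rules}(1), the pair $\{j^-,j^{++}\}$ is fixed, so $j^+$ is good in $J'$. The same applies to $j^-$, and the other elements keep their neighbors. Thus $J'$ has at most five bad elements, and all its pairs are fixed by induction. For $k\in J'\setminus\{j^-,j^+\}$, the quadrilateral $\{j^-,j,j^+,k\}$ now has null sides, so $\{j,k\}$ is fixed. This proves the claim.

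If $n\le4$, all pairs in $I$ are fixed, by (C2) and Lemma~\ref{rules}(1). If $n\ge5$, the sides of $I$ are fixed and the bad elements of $I$ are exactly the marked ones, so the claim applies to $I$. In both cases $E=0$ and no index is marked. \qed

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

Let $P$ and $P'$ be as in Theorem~\ref{main2}, and put $E=A-A'$. Objects attached to $P'$ carry a prime. For a face $G$ of dimension at least two and $r,t\in N(G)$, the correction term in \eqref{projection} involves only local entries. Therefore
\begin{equation}\label{restriction}
\alpha_r(\pi_Gb_t)-\alpha'_r(\pi'_Gb'_t)=E_{rt}.
\end{equation}
In particular, the blocks at a cusp of a $3$-face are the same for $P$ and $P'$. We use the same null vectors for both when defining the shape parameters.

\subsection{Three-dimensional faces}

\begin{proposition}\label{threefaces}
Let $G$ be a $3$-face. Then $(\kappa,\mu)=(\kappa',\mu')$ at every cusp of $G$, and $E$ vanishes on $N(F)\times N(F)$ for every $2$-face $F$ of $G$.
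\end{proposition}

\begin{proof}
We work in the acute polytope $G$, and write $\alpha_s$, $b_s$, $a_{st}$ for its data. By \eqref{restriction}, the difference matrix is still $E$. It is nonnegative, and it vanishes on pairs of facets of $G$ that meet.

\emph{Step 1: a planar graph.} Call a cusp \emph{crossed} if $(\kappa'-\kappa)(\mu'-\mu)<0$. At each cusp that is not crossed, number the four facets so that $\kappa'\ge\kappa$ and $\mu'\ge\mu$.

Let $\Gcal$ be the dual graph of $G$, with the extra edge $\{2,4\}$ drawn across each cusp that is not crossed. Two facets of a polytope intersect in a single face, so $\Gcal$ is a simple planar graph. Its regions are triangles, except for one quadrilateral at each crossed cusp.

\emph{Step 2: the polygon at a facet.} Fix a facet $s$ of $G$. Let $I$ be the cyclically ordered set of its neighbors in $\Gcal$, and let $I_0$ consist of those joined to $s$ by an extra edge. Let $\pi$ be the projection onto $\ker\alpha_s$ along $b_s$. Consider the family $(\alpha_t|_{\ker\alpha_s},\pi b_t)_{t\in I}$ and its primed version.

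Condition (C1) is Lemma~\ref{faces} for the $2$-face $s$. We have
\[
\alpha_r(\pi b_t)=a_{rt}-a_{rs}a_{st}/a_{ss},
\]
and every member of $I$ meets $s$. So the difference matrix of the two families is the restriction of $E$, and (C2) holds.

To check (C3), suppose that $s$ is the facet $2$ of a cusp and that the virtual side is $4$; the opposite case is symmetric. On $\ker\alpha_2$ we have $\xi_2=x_4\alpha_4$. Also $\pi b_1=b_1$, $\pi b_3=b_3$ and $y_4\pi b_4=u_2$. Lemma~\ref{cusp} gives
\[
x_1\alpha_1+x_3\alpha_3=\kappa x_4\alpha_4\ \text{ on }\ker\alpha_2,\qquad y_1\pi b_1+y_3\pi b_3=\mu y_4\pi b_4,
\]
and likewise for $P'$. A facet $t\in I\setminus\{1,3,4\}$ does not contain the cusp, so
\[
x_4\alpha_4(\pi b_t)=\xi_2(b_t)<0,\qquad y_4\alpha_t(\pi b_4)=\alpha_t(u_2)<0.
\]
Thus (C3) holds. We say that an edge $\{s,t\}$ of $\Gcal$ is \emph{marked at $s$} if $t$ is a marked index of $I$.

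\emph{Step 3: an edge is marked at one end if and only if it is marked at the other.} An extra edge is marked at either end exactly when $(\kappa,\mu)\ne(\kappa',\mu')$. Suppose that an ordinary edge borders two triangles of $\Gcal$, with third vertices $r$ and $t$. It is marked at either end exactly when $\{r,t\}$ is not null.

There remain the edges of $G$ that end at a crossed cusp $v$. We show that they are marked at both ends. Number the facets at $v$ so that $\kappa'>\kappa$ and $\mu'<\mu$. By symmetry it is enough to treat the edge $\{1,2\}$. Let $w$ be its other endpoint in $G$.

In the polygon at the facet $2$, the neighbors of the index $1$ are $3$ and a facet $t$ containing $w$ but not $v$. Since $t$ meets the facet $1$, we have $E_{1t}=0$. Moreover $\xi_2'(b_t')\le\xi_2(b_t)<0$. Hence
\[
x_3E_{3t}=\xi_1(b_t)-\xi_1'(b_t')=\kappa\,\xi_2(b_t)-\kappa'\,\xi_2'(b_t')>0.
\]
In the polygon at the facet $1$, the neighbors of the index $2$ are $4$ and a facet $r$ containing $w$ but not $v$. Now $E_{r2}=0$ and $\alpha_r'(u_1')\le\alpha_r(u_1)<0$. Hence
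\[
y_4E_{r4}=\alpha_r(u_2)-\alpha_r'(u_2')=\alpha_r(u_1)/\mu-\alpha_r'(u_1')/\mu'>0.
\]
So the edge is marked at both ends.

\emph{Step 4: Euler's formula.} By Step 3, the marked edges form a well-defined subgraph of $\Gcal$. By Proposition~\ref{six}, each of its vertices has degree zero or at least six. A simple planar graph with at least one edge has a vertex of degree between one and five. Therefore no edge is marked.

It follows that no cusp is crossed, and that the shape parameters agree at all cusps. Proposition~\ref{six} also shows that $E$ vanishes on the polygon at each facet.
\end{proof}

\subsection{Gluing the faces}
We return to the data of $P$ and $P'$. Let $F$ be a $2$-face. Every member of $S_F$ meets every member of $T_F=S_F\cup N(F)$. Together with Proposition~\ref{threefaces}, this gives $A_{T_F}=A'_{T_F}$.

For both polytopes, the vectors and the covectors indexed by $T_F$ span. So the relations among the $b_t$ with $t\in T_F$ form the kernel of $A_{T_F}$, and they coincide with the relations among the $b'_t$. Hence there is a unique linear isomorphism $g_F$ with
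\begin{equation}\label{gF}
g_Fb_t=b'_t,\qquad \alpha'_t\circ g_F=\alpha_t\qquad(t\in T_F).
\end{equation}

Let $F$ and $H$ be distinct $2$-faces sharing an edge $e$. We claim that $g_F=g_H$. Since $|S_e|=d-1$, they lie in a common $3$-face $G$. The two maps agree on $b_s$ for $s\in S_e$, because $S_e\subset T_F\cap T_H$.

Let $v$ be an endpoint of $e$, and let $t\in N(H)$ be the other side of $H$ at $v$. If $v$ is trivalent in $G$, then $t\in N(F)$, so $g_Fb_t=b_t'$. If $v$ is a cusp, number its facets so that $H$, $F$ and $t$ are $1$, $2$ and $4$. Then $3\in N(F)$. The relation $u_1=\mu u_2$ and formula \eqref{projection} express $b_4$ as a linear combination of $b_3$ and the $b_s$ with $s\in S_e$. The coefficients depend only on $\mu$ and on local entries, so they are the same for $P'$. Again $g_Fb_t=b'_t$.

Thus $g_F$ and $g_H$ agree on the vectors indexed by $S_H$ and by three consecutive sides of $H$. These vectors span $V$ by Lemma~\ref{convex}, which proves the claim.

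Any two $2$-faces of a convex polytope are joined by a chain of $2$-faces in which consecutive members share an edge. So all the maps $g_F$ are equal. Every facet belongs to some $T_F$, and \eqref{gF} gives $a'_{st}=a_{st}$ for all $s,t$. \qed

\subsection{An infinite family with infinite edge groups}\label{sec:example}
For integers $k\ge5$, consider
\[
A_k=\begin{pmatrix}
2&-1&-1&-4&0\\
-1&2&-3&0&-1\\
-1&-3&2&0&0\\
-2&0&0&2&-k\\
0&-1&0&-1&2
\end{pmatrix}.
\]
This matrix is indecomposable and of negative type. Its principal minor on $\{1,2,3,5\}$ is $-43$, and its rows satisfy
\[
43\alpha_4+(20k-10)\alpha_5=(5k-24)\alpha_1+(3k+20)\alpha_2+(7k+18)\alpha_3.
\]
So $A_k$ has rank four. All the coefficients are positive, so it is the Cartan matrix of a triangular prism with opposite faces $4$ and $5$. The local entries do not depend on $k$. The lattice spanned by the $b_s$ is invariant, and $\tr(\sigma_4\sigma_5)=k$.

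We obtain infinitely many non-conjugate integral Vinberg representations of one labeled prism, all with the same parameters on its two edges labeled $\infty$. Hence Theorems~\ref{main1} and~\ref{main2} both fail if edges are allowed to have infinite stabilizers.

\end{document}
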